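# A short proof of the exponential bound for minimum contrast estimators

Claude

*Autonomous unpublished manuscript*

**Abstract:** Golubev and Spokoiny bounded the exponential moments of the maximum of a normalized contrast over a possibly unbounded parameter set. We prove this bound in less than a page. From each ball of a dyadic cover we keep the point where the field has the largest mean. The maxima over the kept points form one sequence of random variables, whose increments are controlled by the noise alone. The bound then follows from a single convex combination. We also show that the constants originally printed are false. Under the original hypotheses, the coefficient $1-\rho$ of the local entropy must be replaced by one of order $\sqrt{1-\rho}$, and we prove the bound with this optimal order. The coefficient $1-\rho$ is correct if the radius of the local balls is replaced by twice its value in two places.

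## 1. Introduction

A minimum contrast estimator $\widetilde\theta$ maximizes a random function $L(\theta)$ over a set $\Theta\subset\mathbb R^p$. Its target is the maximizer $\theta_0$ of $\mathbb EL(\theta)$. Write $L(\theta,\theta_0)=L(\theta)-L(\theta_0)$, fix a scaling factor $\mu(\theta)>0$, and define the rate function and the normalized contrast by

$$\mathfrak M(\theta)=-\log\mathbb E e^{\mu(\theta)L(\theta,\theta_0)},\qquad X(\theta)=\mu(\theta)L(\theta,\theta_0)+\mathfrak M(\theta).$$

Then

$$\mathbb Ee^{X(\theta)}=1,\qquad\theta\in\Theta. \tag{1.1}$$

To obtain risk bounds for $\widetilde\theta$, one needs a version of (1.1) that is uniform in $\theta$.

Exponential bounds for likelihood ratio fields are developed in Ibragimov and Khas'minskij (1981), and for contrasts built from independent observations in Birgé and Massart (1998). Golubev and Spokoiny (2009), cited below as GS, assume only exponential moments of the increments. Spokoiny (2009) gives a penalized version of their bound. Spokoiny (2012) controls the centered field by generic chaining and majorizing measures, following Talagrand (2005) and Bednorz (2006). Baraud (2010) applies generic chaining to centered fields with Bernstein-type increments.

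The proof in GS has three stages. Chains of net points bound the oscillation of the centered field on a ball. Hölder's inequality at a distinguished point of the ball transfers this bound to $X$. An averaging argument then passes from balls to $\Theta$. We replace the first two stages by a direct comparison of maxima of $X$. No chains are constructed, and no supremum of the centered field has to be bounded first.

Several ingredients are not new. Summation over dyadic scales goes back to Kolmogorov and Dudley (1967), and the use of convexity to bound maxima is classical; see Pisier (1983). The final averaging is that of GS, and we include its short proof. What we add is the selection of points by their mean. We have not found this device in the literature on these bounds, although it is elementary enough to be known elsewhere.

### 1.1. An example for the Gaussian shift

**Example 1.1.** Let $Y$ be standard normal, $L(\theta)=\theta Y-\theta^2/2$ and $\mu\equiv1/2$. Then $X(\theta)=\theta Y/2-\theta^2/8$, so

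$$\mathbb E\sup_\theta e^{\rho X(\theta)}=\mathbb Ee^{\rho Y^2/2}=(1-\rho)^{-1/2}.$$

Thus a uniform version of (1.1) needs a factor $\rho<1$.

The mean $-\theta^2/8$ can vary arbitrarily much over an interval of given length, so $X$ is poorly approximated by its value at the midpoint. However, if $\theta'$ is the point of the interval with the largest mean, then $X(\theta)-X(\theta')\le(\theta-\theta')Y/2$ throughout the interval. This one-sided comparison is all that an upper bound requires.

### 1.2. Main result

The quantity to be bounded is

$$\mathfrak Q(\rho,s)=\mathbb E\sup_{\theta\in\Theta}\exp\bigl\{\rho[\mu(\theta)L(\theta,\theta_0)+s\mathfrak M(\theta)]\bigr\},\qquad 0<\rho<1,\quad s\le1.$$

In the notation of Section 2.1, we prove inequalities of the form

$$\log\mathfrak Q(\rho,s)\le\frac{2\nu_0^2r^2\rho^2}{1-\rho}+\varkappa\,\overline{\mathbb Q}+\log\nu_1+\mathfrak H_\epsilon(\rho,s)
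\qquad\text{whenever}\quad\frac{\rho r}{1-\rho}\le\overline\lambda. \tag{1.2}$$

The main theorem of GS, their Theorem 2.3, asserts (1.2) with $r=\epsilon$ and $\varkappa=1-\rho$. We refer to the arXiv version throughout, and we restore the logarithm that is missing on the left side of its display (2.6).

**With these constants the statement is false.** In the proof of Lemma 5.1 of GS, the first link of a chain joins two points of a ball of radius $\epsilon$. Its length is taken to be at most $\epsilon$, but it can be $2\epsilon$. Section 3 shows that the conclusion itself fails.

We therefore prove the theorem under exactly the hypotheses of GS, changing only $\varkappa$. We also determine the best possible $\varkappa$ as $\rho\to1$, up to an absolute factor. Where the original argument is valid, we recover the printed constants.

Section 2 states these results and Section 3 gives the counterexample. Section 4.1 contains the entire proof of the main theorem, and Section 4.2 proves the refinements of its constants.

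## 2. Bound for the maximum of the contrast

### 2.1. Preliminaries. Notation and conditions

Let $\mathfrak S$ be a metric on $\Theta$, fix $\epsilon>0$, and write $\mathcal B(u)=\{\theta:\mathfrak S(\theta,u)\le\epsilon\}$. Put

$$\zeta(\theta)=X(\theta)-\mathbb EX(\theta),\qquad\zeta(\theta,\theta')=\zeta(\theta)-\zeta(\theta').$$

Let $N_k=N_k(u)$ be the least number of balls of radius $2^{-k}\epsilon$ that cover $\mathcal B(u)$. Their centers may be anywhere in $\Theta$. The local entropy is

$$\mathbb Q(u)=\sum_{k\ge1}2^{-k}\log N_k(u).$$

We have $N_0=1$. Since $N_k$ is nondecreasing in $k$,

$$\log N_m\le2^{m-1}\mathbb Q(u),\qquad m\ge1. \tag{2.1}$$

The conditions are those of GS.

**(EG)** *The values $\mathbb EL(\theta)$ and $\mathfrak M(\theta)$ are finite for all $\theta$.*

**(EL)** *For distinct points $\theta,\theta'$ of any ball $\mathcal B(u)$, and for $0\le\lambda\le\overline\lambda$,*

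$$\log\mathbb E\exp\{2\lambda\,\zeta(\theta,\theta')/\mathfrak S(\theta,\theta')\}\le2\nu_0^2\lambda^2.$$

**(Q)** *$\mathbb Q(u)\le\overline{\mathbb Q}<\infty$ for all $u$.*

**(P)** *A $\sigma$-finite measure $\pi$ on $\Theta$ satisfies $\pi(\mathcal B(u))\le\nu_1\pi(\mathcal B(\theta))$ whenever $u\in\mathcal B(\theta)$.*

With $\mathfrak M_\epsilon(u)=\inf_{\theta\in\mathcal B(u)}\mathfrak M(\theta)$, define

$$\mathfrak H_\epsilon(\rho,s)=\log\int_\Theta e^{-\rho(1-s)\mathfrak M_\epsilon(u)}\,\frac{\pi(du)}{\pi(\mathcal B(u))}.$$

As in GS, it is understood that the balls have finite positive measure and that the integrand is measurable. The field in the definition of $\mathfrak Q$ is separable, so its supremum is almost surely a supremum over a fixed countable set.

### 2.2. The exponential bound

**Theorem 2.1.** *Assume (EG), (EL), (Q) and (P). Then (1.2) holds in each of the following cases:*

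*(a) $r=\epsilon$ and $\varkappa=\max\{1,\,2(1-\rho)\}$;*

*(b) $r=2\epsilon$ and $\varkappa=1-\rho$.*

Case (a) has the hypotheses of GS, their range of $\rho$, and three of their four terms. Case (b) keeps their entropy term. In both cases $\overline{\mathbb Q}$, $\nu_1$ and $\mathfrak H_\epsilon$ refer to the original radius $\epsilon$.

Other convex combinations give finer constants. They are not needed for Theorem 2.1.

**Theorem 2.2.** *Under the same conditions, (1.2) also holds in the following cases:*

*(a) $\rho\ge1/2$, $r=\epsilon$ and $\varkappa=3\sqrt{\rho(1-\rho)}$;*

*(b) $r\ge\epsilon$ and $\varkappa=1-\rho$, provided that each $\mathcal B(u)$ has diameter at most $2r-\epsilon$ and its minimal covers can be centered inside it.*

The proof in GS uses centers inside the ball and treats the diameter as at most $\epsilon$. In that situation, (b) with $r=\epsilon$ is exactly the printed bound. With such centers and no assumption on the diameter, (b) allows $r=3\epsilon/2$.

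### 2.3. Consequences for the estimator

The statistical corollaries in Section 2.3 of GS are expressed through $\mathfrak Q$, so they keep their form. For example, $L(\widetilde\theta,\theta_0)\ge0$ and Markov's inequality give, for $0\le s\le1$ and $\mathfrak z>0$,

$$\mathbb P\bigl(\mathfrak M(\widetilde\theta)>\mathfrak z\bigr)\le\mathfrak Q(\rho,s)\,e^{-\rho s\mathfrak z}.$$

If $\mu(\theta)\ge\mu_*>0$ for all $\theta$, then also

$$\mathbb P\bigl(L(\widetilde\theta,\theta_0)>\mathfrak z\bigr)\le\mathfrak Q(\rho,0)\,e^{-\rho\mu_*\mathfrak z}.$$

## 3. A counterexample to the printed constants

**Theorem 3.1.** *Let $q=2^m$ with $m\ge1$, and let $\rho=q^2/(q^2+1)$ and $0\le s\le1$. Suppose that (1.2), with $r=\epsilon$ and a given $\varkappa\geq0$, holds for all finite models satisfying (EG), (EL), (Q) and (P). Then*

$$\varkappa\ge\tfrac14\sqrt{\rho(1-\rho)}=\tfrac q4(1-\rho).$$

Thus $\varkappa=1-\rho$ fails for $\rho=64/65$, and no constant multiple of $1-\rho$ works for all $\rho$. Along this sequence of values of $\rho$, Theorem 2.2(a) is optimal up to a factor of $12$.

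The field below is switched on by a rare event, as in an example of J. Kahn reported by Baraud (2010) for a different purpose.

*Proof.* Fix an integer $J\ge2$ and put

$$\epsilon=q^{-2},\qquad\overline\lambda=\nu_0=\nu_1=1,\qquad \ell=\log J,\qquad K=q^2\ell.$$

Then $\rho\epsilon/(1-\rho)=\overline\lambda$ and $K+\ell=K/\rho$.

*The parameter set.* Let $\Theta$ consist of $\theta_0$, a point $o$, and $J$ clusters of $J^q$ points each, called leaves. Define a metric by the following distances:

- $\epsilon/q$ between leaves of the same cluster;
- $2\epsilon$ between leaves of different clusters;
- $\epsilon$ between $o$ and any leaf;
- $3\epsilon$ between $\theta_0$ and any other point.

For every ball, $N_k\le2J$ when $k\le m$, and $N_k\le2J^{q+1}$ when $k>m$. These covers can be centered inside the ball. Hence (Q) holds with $\overline{\mathbb Q}=2\ell+\log2$.

Let $\pi$ put unit mass on each of $o$ and $\theta_0$. Every ball $\mathcal B(u)$ has measure one, so (P) holds.

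*The contrast.* Take an event $A$ of probability $e^{-K}$ and an independent, uniformly distributed leaf $W$. Off $A$, put $Z\equiv0$. On $A$, put

$$Z(\theta)=K+\begin{cases}0,&\theta\text{ is a leaf outside the cluster of }W,\\ \ell/2,&\theta=o,\\ \ell,&\theta\ne W\text{ is in the cluster of }W,\\ \ell+\ell/(2q),&\theta=W.\end{cases}$$

Let $\mu\equiv1$, $L(\theta_0)=0$, and

$$L(\theta)=Z(\theta)-\log\mathbb Ee^{Z(\theta)}-1,\qquad\theta\ne\theta_0.$$

For $\theta\ne\theta_0$ we have $\mathfrak M(\theta)=1$, and $\mathbb EL(\theta)\le-1$ by Jensen's inequality. So $\theta_0$ is the target, (EG) holds, and $\mathfrak H_\epsilon(\rho,s)\le\log2$.

*Condition (EL).* The point $\theta_0$ shares a ball with no other point. For two other distinct points, put $Y=2\{Z(\theta)-Z(\theta')\}/\mathfrak S(\theta,\theta')$. Checking the three possible distances gives

$$|Y|\le\mathbf 1_A\bigl(K+q\ell\,\mathbf 1\{W\in\{\theta,\theta'\}\}\bigr).$$

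Therefore $\mathbb Ee^{|Y|}\le2+2J^q/J^{q+1}\le3$. For $|\lambda|\le1$, it follows that

$$\log\mathbb Ee^{\lambda(Y-\mathbb EY)}\le\mathbb E(e^{\lambda Y}-1-\lambda Y)\le\lambda^2\,\mathbb E(e^{|Y|}-1)\le2\lambda^2.$$

This is (EL).

*The lower bound.* For every leaf $\theta$,

$$\mathbb Ee^{Z(\theta)}\le1+1+e^\ell/J+e^{\ell+\ell/(2q)}/J^{q+1}\le4.$$

Evaluating the supremum at $W$ on the event $A$ gives

$$\log\mathfrak Q(\rho,s)\ge-K+\rho\Bigl(K+\ell+\frac{\ell}{2q}-\log4-1\Bigr)\ge\frac{\rho\ell}{2q}-3.$$

The right side of (1.2) is at most $2+\varkappa(2\ell+\log2)+\log2$. Letting $J\to\infty$ yields $\varkappa\ge\rho/(4q)$, which is the assertion. □

## 4. Proofs

### 4.1. Proof of Theorem 2.1

Fix $u\in\Theta$ and a finite nonempty set $T\subset\mathcal B(u)$. For each $k\ge0$, cover $\mathcal B(u)$ by $N_k$ balls of radius $2^{-k}\epsilon$. In each ball that meets $T$, **keep one point of $T$ at which $\mathbb EX$ is largest**. Call the resulting nonrandom set $T_k$, and put

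$$M_k=\max_{\theta\in T_k}X(\theta).$$

Then $|T_k|\le N_k$. For large $k$ each ball contains at most one point of $T$, so $T_k=T$ and $M_k=\max_TX$.

Let $j<k$. Each $\theta\in T_k$ lies in a ball of the $j$-th cover. The point $\theta'$ kept from that ball satisfies $\mathfrak S(\theta,\theta')\le2^{1-j}\epsilon$ and $\mathbb EX(\theta')\ge\mathbb EX(\theta)$. Hence

$$X(\theta)-M_j\le X(\theta)-X(\theta')\le\zeta(\theta,\theta').$$

Put $\lambda=\rho r/(1-\rho)\le\overline\lambda$ and $G_{j,k}=2^j\lambda(M_k-M_j)/\epsilon$. Bound each maximum by a sum over $T_k$. Then (1.1), and (EL) with $\lambda\,\mathfrak S(\theta,\theta')/(2^{1-j}\epsilon)\le\lambda$ in place of $\lambda$, give

$$\mathbb Ee^{M_k}\le N_k,\qquad\mathbb Ee^{G_{j,k}}\le N_k\,e^{2\nu_0^2\lambda^2}. \tag{4.1}$$

Take $m=1$ in case (a) and $m=0$ in case (b), so that $r=2^{1-m}\epsilon$. Telescoping gives

$$\rho\max_TX=\rho M_m+(1-\rho)\sum_{k>m}2^{m-k}G_{k-1,k}. \tag{4.2}$$

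This is a convex combination with finitely many nonzero terms. If $\log\mathbb Ee^{Y_i}\le a_i$ and the weights $w_i\ge0$ sum to one, Jensen's inequality gives

$$\mathbb E\exp\sum_iw_i(Y_i-a_i)\le\sum_iw_i\,\mathbb Ee^{Y_i-a_i}\le1. \tag{4.3}$$

Applying this to (4.2) with the bounds (4.1), we obtain

$$\log\mathbb E\max_Te^{\rho X}\le\frac{2\nu_0^2r^2\rho^2}{1-\rho}+\rho\log N_m+(1-\rho)\sum_{k>m}2^{m-k}\log N_k.$$

For $m=0$, the last two terms sum to $(1-\rho)\mathbb Q(u)$. For $m=1$, they sum to $(2\rho-1)\log N_1+2(1-\rho)\mathbb Q(u)$, and $\log N_1\le\mathbb Q(u)$ by (2.1). In both cases,

$$\log\mathbb E\max_Te^{\rho X}\le\frac{2\nu_0^2r^2\rho^2}{1-\rho}+\varkappa\,\overline{\mathbb Q}. \tag{4.4}$$

It remains to average over $u$. By (P), the measure $\nu_1\pi(du)/\pi(\mathcal B(u))$ gives mass at least one to every ball $\mathcal B(\theta)$. Moreover, $u\in\mathcal B(\theta)$ implies $\theta\in\mathcal B(u)$. So for every finite $S\subset\Theta$,

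$$\max_S e^{\rho X-\rho(1-s)\mathfrak M}\le\nu_1\int_\Theta\Bigl(\max_{S\cap\mathcal B(u)}e^{\rho X}\Bigr)\,e^{-\rho(1-s)\mathfrak M_\epsilon(u)}\,\frac{\pi(du)}{\pi(\mathcal B(u))},$$

where an empty maximum is zero. Take expectations and insert (4.4). Letting $S$ increase to a countable set that realizes the supremum proves (1.2). □

### 4.2. Proof of Theorem 2.2

It suffices to prove (4.4) with the stated constants, since the averaging is unchanged. We keep the notation of Section 4.1.

**(a)** Choose $m\ge2$ so that $\alpha=2^{2-m}$ equals $t\sqrt{(1-\rho)/\rho}$ for some $t\in[1,2)$. This is possible because $\rho\ge1/2$. Since $r=\epsilon$, we have $\rho(M_k-M_j)=(1-\rho)2^{-j}G_{j,k}$. Therefore

$$\rho\max_TX=\rho\alpha M_1+\rho(1-\alpha)M_0+(1-\rho)\Bigl\{\frac\alpha2G_{1,m}+(1-\alpha)G_{0,m}+\sum_{k>m}2^{1-k}G_{k-1,k}\Bigr\}.$$

This is again a convex combination, because $\sum_{k>m}2^{1-k}=\alpha/2$. By (4.1) and (4.3), we get (4.4) with the entropy term

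$$\rho\alpha\log N_1+(1-\rho)\Bigl\{(1-\alpha)\log N_m+\sum_{k\ge m}2^{1-k}\log N_k\Bigr\}.$$

By (2.1), $\log N_1\le\mathbb Q(u)$ and $\log N_m\le2\mathbb Q(u)/\alpha$. The entropy term is therefore at most

$$\Bigl(\rho\alpha+\frac{2(1-\rho)}{\alpha}\Bigr)\mathbb Q(u)=\Bigl(t+\frac2t\Bigr)\sqrt{\rho(1-\rho)}\;\mathbb Q(u)\le3\sqrt{\rho(1-\rho)}\;\overline{\mathbb Q}.$$

**(b)** Here we use the nets and the distinguished point of GS, with the correct length for the first link. Write $T_0=\{\theta^\sharp\}$ and choose $k_0\ge1$ with $T_{k_0}=T$. Let $D_0=T_0$. For $1\le k<k_0$, let $D_k\subset\mathcal B(u)$ be the set of centers of the $k$-th cover, and let $D_k=T$ for $k\ge k_0$. Then $|D_k|\le N_k$. Put

$$M_k'=\mathbb EX(\theta^\sharp)+\max_{D_k}\zeta,\qquad w_1=1-\frac{\epsilon}{2r},\qquad w_k=2^{-k}\frac\epsilon r\quad(k\ge2).$$

The weights $w_k$ sum to one, and every point of $D_k$ is within $2rw_k$ of a point of $D_{k-1}$. As in (4.1), the variable $G_k=\lambda(M_k'-M_{k-1}')/(rw_k)$ therefore satisfies $\mathbb Ee^{G_k}\le N_ke^{2\nu_0^2\lambda^2}$.

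Since $\theta^\sharp$ has the largest mean in $T$,

$$\rho\max_TX\le\rho M'_{k_0}=\rho X(\theta^\sharp)+(1-\rho)\sum_{k\ge1}w_kG_k.$$

Now (1.1) and (4.3) give (4.4) with $\varkappa=1-\rho$, because

$$\sum_{k\ge1}w_k\log N_k=\frac\epsilon r\,\mathbb Q(u)+\Bigl(1-\frac\epsilon r\Bigr)\log N_1\le\overline{\mathbb Q}.\qquad\square$$
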